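# Sliding-window convex hulls from two stacks and a doubling search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that the convex hull of a sliding window of x-sorted points can be maintained in linear space with O(1) amortized update time and O(log h) query time, where h is the hull size. We give a short proof. The data structure is the textbook queue made of two stacks, each running Graham's scan in an array. Updates never examine how the two partial hulls fit together. A query finds their bridge by doubling search from the tops of the stacks, which takes O(log h) time however large the partial hulls are.

## 1. The theorem and what is new

Let S be a set of points in the plane, initially empty. A *window-sliding update* either inserts a point to the right of all points of S or deletes the leftmost point of S. Let n = |S|, and let h be the current number of vertices of the convex hull CH(S).

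As in [15], the points have distinct x-coordinates. We allow collinear triples, and "vertex" means extreme point. We work on the usual real RAM and read O(log h) as O(log(h+2)).

**Theorem 1 (Wang [15]).** There is a data structure of size O(n) that performs each window-sliding update in O(1) amortized time and supports the following operations in the stated worst-case times.

1. Output CH(S) in O(h) time.
2. Given two vertical lines, output the k vertices of CH(S) between them, in boundary order, in O(k + log h) time.
3. In O(log h) time:
   - (a) find the extreme point of S in a given direction;
   - (b) decide whether a given line meets CH(S);
   - (c) find the two tangents to CH(S) from a given exterior point;
   - (d) find the intersection of a given line with CH(S);
   - (e) decide whether a given point lies in CH(S);
   - (f) given a convex polygon with O(h) vertices, in a representation that supports binary search, decide whether it meets CH(S), and if not, find their outer and inner common tangents.

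### Previous work

For arbitrary updates, Overmars and van Leeuwen [13] support such queries with O(log² n) update time. For updates at the ends of a simple path, Friedman, Hershberger and Snoeyink [8] obtain O(log n) amortized update time and O(log n) time for decomposable queries.

Wang's proof is the only previous proof of Theorem 1 that we know. It splits S into a left and a right part and repairs the bridge between their hulls after each update. This needs one tangent walk for insertions and another for deletions, each with its own geometric charging lemma. The combined hull is also kept in a finger search tree, an idea credited there to Goodrich. Updating that tree needs a further case analysis and charging lemma.

Brewer, Brodal and Wang [5] later obtained O(1) worst-case updates at both ends, using a more elaborate structure whose parts are combined at query time. Their queries take O(log n) time and reporting takes O(h + log n) time. They achieve O(log h) and O(h) only when all updates occur at the same end, so their results do not imply Theorem 1.

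### What is new

The contribution is the proof. Finding the bridge at query time appears to cost Θ(log n), since the two partial hulls can have Θ(n) vertices when h is constant. However, **each endpoint of the bridge is fewer than h positions from the outer end of its partial hull**, because all the vertices in between belong to CH(S). It therefore suffices to search from the outside in.

This removes both tangent walks, the finger search tree, and their charging arguments. The only amortized analyses left are the textbook ones for Graham's scan, the two-stack queue and resizable arrays. We use array indexing where Wang uses pointers.

The individual tools are known. The split into two stacks is used in [5, 8, 15]. Graham's scan with one swap per point is from [6], and undoing a step of an array-based scan is folklore. Lemma 3 is a compact form of the bridge test of [13], in the edge-based style of Gæde et al. [9]. Doubling search [4] has been used to find tangents in adaptive hull merging [2, 3].

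We prove everything we need about the stacks and the bridge. Like Wang, we take as given Graham's scan and the classical searches on *static* convex polygons, stated in Section 4.

## 2. Updates

Write U(P) for the upper hull of a point set P. We treat upper hulls only. A second copy of the structure, with y negated, handles lower hulls.

A *hull stack* holds m points whose x-coordinates are monotone, either increasing or decreasing, in the order they were pushed. It consists of an array A[1..m] containing the points in some order, and an integer array t[0..m] with t[0] = 0.

We store S in two hull stacks L and R, with all points of L to the left of all points of R. Points enter R from left to right and enter L from right to left. Here is the entire update algorithm.

```
push(p):   k := t[m]
           while k >= 2 and A[k] is on or below the segment from A[k-1] to p:
               k := k-1
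           m := m+1;  A[m] := p;  t[m] := k+1
           swap A[m] and A[t[m]]

pop():     swap A[m] and A[t[m]]
           p := A[m];  m := m-1;  return p

insert(p): R.push(p)

delete():  if L is empty:
               while R is not empty: L.push(R.pop())      // a "transfer"
           L.pop()
```

**Lemma 2.** In each stack, A[1..t[m]] lists the vertices of the upper hull of its points, in the order they were pushed. The structure uses O(n) space and O(1) amortized time per update.

*Proof.* The loop in `push` is one step of Graham's scan for x-sorted points [1, 10]. When it stops, the new upper hull is A[1], …, A[k], p. The swap puts p in position k+1 and leaves A[1..k] unchanged, as required.

The loop does not write to the arrays. A push therefore changes them only by appending one cell to each and making one swap, and `pop` reverses exactly these changes. By induction, each pop returns the point of the matching push and restores the state before that push. This proves the first claim. It also shows that `insert` and `delete` are the usual implementation of a queue by two stacks.

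Each point is pushed at most twice and popped at most twice. Stack R is popped only in a transfer, which empties it. Stack L is pushed only in a transfer, which begins with L empty. Hence the pushes on each stack form runs that start from the empty stack and contain no pops of that stack. A push with c loop iterations changes the hull size by 1 − c, so a run of q pushes makes at most q iterations. The total time is thus linear in the number of updates.

Resizing the arrays by doubling and halving gives O(n) space at O(1) amortized extra cost. ∎

## 3. Finding the bridge

Suppose L and R are both nonempty. Number the vertices of their upper hulls from the outside in:

- U(L) has vertices a₀, a₁, …, aₛ from left to right.
- U(R) has vertices b₀, b₁, …, bᵣ from right to left.

Vertex number k is the entry A[t[m] − k] of its stack, so it can be read in O(1) time.

A segment e joining two points of a set P is an edge of U(P) exactly when every point of P not on e lies strictly below line(e), the line containing e. So the edges of U(S) with both ends in L are edges of U(L), and they form a path starting at a₀. The same holds for R and b₀. Hence, for some i and j,

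$$
U(S)=(a_0,\dots,a_i,\;b_j,\dots,b_0),\qquad i+j+2\le h. \tag{1}
$$

The edge aᵢbⱼ is the *bridge*. Say that an edge of U(L) or U(R) *survives* if it is an edge of U(S). Thus aₖ₋₁aₖ survives exactly when k ≤ i, and bₖ₋₁bₖ survives exactly when k ≤ j. The characterization of hull edges also gives:

> (∗) An edge of either partial hull survives if and only if all points of the other stack lie strictly below its line.

**Lemma 3.** Let e be an edge of U(L) and f an edge of U(R).

- (a) In O(1) time we can decide, for at least one of e and f, whether it survives.
- (b) The edge f survives if and only if aᵢ lies strictly below line(f). Symmetrically, e survives if and only if bⱼ lies strictly below line(e).

*Proof.* (a) Let ℓ be the vertical line midway between aₛ and bᵣ. It strictly separates L from R. Compare the heights of line(e) and line(f) at ℓ. By left–right symmetry, assume that line(e) is at least as high there. Let u be an endpoint of e.

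If u is on or above line(f), then f does not survive, by (∗).

Otherwise line(e) is strictly below line(f) at u but not at ℓ, so it is strictly above line(f) everywhere to the right of ℓ. Every point of R is to the right of ℓ and on or below line(f). Hence e survives, by (∗).

(b) If f survives, then aᵢ is strictly below line(f), by (∗).

Suppose f does not survive. Then f = bₖ₋₁bₖ with k > j, so the x-coordinate of bₖ is strictly between those of aᵢ and bⱼ. The point bⱼ is on or below line(f). If aᵢ were strictly below line(f), the bridge would pass strictly below bₖ, which is impossible for an edge of U(S). ∎

**Lemma 4.** The indices i and j can be found in O(log h) worst-case time.

*Proof.* Doubling search finds i using O(log(i+2)) questions of the form "is k ≤ i?". It tries k = 1, 2, 4, … until the answer is no or k > s, and then bisects the last interval. Each question asks whether a particular edge of U(L) survives. A second doubling search finds j by asking about edges of U(R).

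Run the two searches together. While both are unfinished, apply Lemma 3(a) to the two edges they are asking about. A search that gets its answer advances, and a search that does not keeps its question. Once one search finishes, we know one endpoint of the bridge, and Lemma 3(b) answers every remaining question of the other.

Each O(1)-time step answers a question. The total time is O(log(i+2) + log(j+2)), which is O(log h) by (1). ∎

## 4. Proof of Theorem 1

We use the following classical facts.

> **Static searches.** Suppose convex polygons with at most N vertices each are given in boundary order, in arrays or balanced search trees. Without preprocessing, queries 3(a)–(e) on one polygon take O(log N) time [7, 14]. In O(log N) time one can also decide whether two polygons intersect [7] and, if they do not, find their outer [12] and inner [11] common tangents.

Lemma 2 gives the space and update bounds.

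Begin each operation by computing i and j with Lemma 4. By (1), any vertex of U(S) can now be read from its index in O(1) time, without copying anything. If one stack is empty, no search is needed, since the other already stores U(S). Do the same for the lower hull. After O(log h) time we can therefore access the vertices of CH(S), in boundary order, as if they were stored in one array.

For operation 1, read this array. For operation 2, locate the two vertical lines in the upper and lower hulls by binary search on x, and read the vertices between them. For operation 3, apply the static searches with N = O(h). ∎

## 5. Supplement: constant-time access to the hull

Theorem 1 is now proved. This section shows that the same tools can also keep the bridge available at all times, if an application needs it.

**Proposition 5.** The indices i and j can be maintained in O(1) amortized time per update. Consequently, the k-th vertex of CH(S) can be read in O(1) worst-case time after any update.

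*Proof.* Let λ = s − i and ρ = r − j be the numbers of non-surviving edges of U(L) and U(R). Set both to zero when either stack is empty, so that a complete transfer changes neither.

An insertion leaves L unchanged, enlarges R, and creates at most one new edge of U(R). By (∗), λ does not decrease and ρ increases by at most one. A pop from L is the mirror image of an insertion run backwards, so ρ does not increase and λ decreases by at most one.

Over M updates, the total decrease of λ and the total increase of ρ are therefore each at most M. Both quantities start at zero and stay in [0, M]. Hence the sum of |Δλ| + |Δρ| over all updates is O(M).

After each update that leaves both stacks nonempty, run the procedure of Lemma 4 with linear searches in place of doubling searches. Start them at max(0, s − λ) and max(0, r − ρ), using the new s, r and the old λ, ρ. This takes O(1 + |Δλ| + |Δρ|) time, which sums to O(M). ∎
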